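\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hb}{\widehat\beta}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\bb}{\bar\beta}
\newcommand{\hm}{\widehat\mu}

\title{On the number of unlabeled features needed by the lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study regression with bounded labels and bounded $p$-dimensional features when only $n$ of the $N$ observed features are labeled. Bellec, Dalalyan, Grappin and Paris proved a sharp oracle inequality for a semi-supervised lasso, provided that $N\gtrsim p\|\Sigma^{-1}\|\log p$, where $\Sigma$ is the covariance matrix. We prove such an inequality, with the population compatibility constant, for all $N\ge n$, all $p$ and all $\Sigma$. When the features are bounded by $B_X$, the tuning parameter that is used for known $\Sigma$ becomes admissible at $N\asymp B_X^2\,n\log(p\wedge\frac{n}{\log p})$, and this threshold is exact up to constants. Below it, the lasso can be worse than the zero predictor. We then construct a stabilized lasso, defined by convex programs, which needs only $N\asymp B_X^2\,n$, and we show that no linear predictor needs less. With the tuning of Bellec et al., this estimator requires no unlabeled data at all.
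\end{abstract}

\section{Introduction}

Let $(X,Y)$ be a random pair in $\R^p\times\R$ with distribution $P$, and let $f^\star(x)=\E[Y|X=x]$. The quality of a linear predictor $f_\beta(x)=x^\top\beta$ is measured by its excess risk
\[
\cE(f_\beta)=\E\big[(f_\beta(X)-f^\star(X))^2\big].
\]
The function $f^\star$ need not be linear. Among $N$ independent copies $(X_i,Y_i)$ of $(X,Y)$, we observe all the features but only the labels $Y_1,\dots,Y_n$. Put $\Sigma=\E[XX^\top]$ and $\hS=\frac1N\sum_{i\le N}X_iX_i^\top$. The semi-supervised lasso of \citet{BDGP} is any
\begin{equation}\label{lasso}
\hb\in\arg\min_{\beta\in\R^p}\Big\{\beta^\top\hS\beta-\frac2n\sum_{i=1}^nY_iX_i^\top\beta+2\lambda\|\beta\|_1\Big\}.
\end{equation}
For $N=n$ this is the usual lasso. We work under the two assumptions of that paper.
\begin{description}
\item[(A1)] $Y$ and $X$ are centered, and $\E[(X^j)^2]=1$ for each coordinate $X^j$.
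\item[(A2)] Almost surely, $|Y|\le B_Y$ and $\|X\|_\infty\le B_X$.
\end{description}
Our benchmark is
\begin{equation}\label{oracle}
\cO(\lambda)=\inf_{J\subseteq[p]}\ \inf_{\beta\in\R^p}\Big\{\cE(f_\beta)+4\lambda\|\beta_{J^c}\|_1+\frac{9\lambda^2|J|}{2\kappa_\Sigma(J,3)}\Big\},
\end{equation}
where $\kappa_\Sigma$ is the compatibility constant recalled in Section~\ref{sec:not}. The main theorem of \citet{BDGP} is a bound of this form, with $\hS$ in place of $\Sigma$. It requires $\Sigma$ to be invertible and $N$ to exceed $p\|\Sigma^{-1}\|\log p$. One would like to delete this requirement and change nothing else. We show that this is impossible for the estimator \eqref{lasso} and possible for a modified one. The contributions are:
\begin{itemize}
\item An oracle inequality for \eqref{lasso} with no condition on $N$, $p$ or $\Sigma$, and a lower bound showing that the extra logarithm in its tuning parameter is necessary (Theorems~\ref{th:up} and~\ref{th:low}).
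\item A stabilized lasso $\tb$ for which this logarithm disappears, and a lower bound showing that its dependence on $N$ is optimal among linear predictors (Theorems~\ref{th:stab} and~\ref{th:all}).
\end{itemize}
The following consequence summarizes the four theorems. Call an estimator \emph{valid} if its excess risk is at most $\cO(\lambda)$ with probability at least $3/4$, for every $P$ satisfying (A1) and (A2).

\begin{theorem*}
There are absolute constants $C_1,C_2,c>0$ with the following property. Let $B_X\ge2$, $p\ge C_2$, $N\ge n\ge C_2B_X^2\log p$, and set
\[
\lambda=C_1B_Y\Big(\frac{\log p}{n}\Big)^{1/2},\qquad L_0=\log\Big(p\wedge\frac n{\log p}\Big).
\]
\begin{enumerate}
\item[(i)] The lasso \eqref{lasso} is valid if $N\ge B_X^2nL_0$, and is not valid if $N\le cB_X^2nL_0$.
\item[(ii)] The estimator $\tb$ is valid if $N\ge B_X^2n$. No estimator of the form $f_{\check\beta}$ is valid if $N\le cB_X^2n$.
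\end{enumerate}
\end{theorem*}

This $\lambda$ has the order used when $\Sigma$ is known. If $f^\star$ is linear and $s$-sparse, with compatibility constant bounded away from zero, it gives the fast rate $s\log(p)/n$. Thus the number of unlabeled features that is needed is governed by $n$, not by $p$ or the spectrum of $\Sigma$.

Section~\ref{sec:not} fixes notation and Section~\ref{sec:rel} discusses earlier work. Section~\ref{sec:lasso} treats the lasso and Section~\ref{sec:stab} its stabilized version. Section~\ref{sec:con} concludes. All proofs are in Section~\ref{sec:proofs}, and the standard inequalities they use are stated in the appendix.

\section{Notations}\label{sec:not}

We write $[k]=\{1,\dots,k\}$, $\|v\|_A^2=v^\top Av$ and $\mu=\E[YX]$. The vector $v_J$ agrees with $v$ on $J$ and vanishes elsewhere. For a function $\phi$, we put $P\phi=\E[\phi(X)]$. The compatibility constant is
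\[
\kappa_A(J,3)=\inf\Big\{\frac{9|J|\,\|v\|_A^2}{(3\|v_J\|_1-\|v_{J^c}\|_1)^2}:\ \|v_{J^c}\|_1<3\|v_J\|_1\Big\}.
\]
The ratio $|J|/\kappa_A(J,3)$ is $0$ if $J=\emptyset$ and $+\infty$ if the constant vanishes. Taking $J=\emptyset$ and $\beta=0$ in \eqref{oracle} shows that $\cO(\lambda)\le\cE(f_0)\le B_Y^2$. For a tolerance level $\delta\in(0,1)$, set
\[
D=\log(2p),\quad t=\log\frac{2p}\delta,\quad L=\log\Big(2+p\wedge\frac ND\Big),\quad
\lambda_0=B_Y\Big(\sqrt{\frac tn}+\frac{B_Xt}{n}\Big).
\]
The letters $c,C,C',\dots$ stand for positive absolute constants, and $\sigma_1,\sigma_2,\dots$ are independent uniform signs.

\section{Brief overview of related work}\label{sec:rel}

When $\Sigma$ is known, it can replace $\hS$ in \eqref{lasso}. \citet{KLT} analyzed this estimator. In the formulation of \citet[Theorem 2]{BDGP}, for $\lambda\ge4\lambda_0$ it satisfies the bound \eqref{oracle} with probability $1-\delta$, even with $9/4$ in place of $9/2$. This is the case $N=\infty$. For finite $N$, the reference result is the following.

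\begin{theorem*}[{\citealp[Theorem 7]{BDGP}}]
Assume (A1) and (A2), and fix $J\subseteq[p]$. Put $t'=\log(6p/\delta)$, and suppose that
\begin{equation}\label{old}
N\ge18B_X^2\,p\,\|\Sigma^{-1}\|\log(3p/\delta)
\end{equation}
and $\lambda\ge8B_XB_Y\sqrt{t'/n}\,(1+\frac{B_X}3\sqrt{t'/n})$. Then, with probability at least $1-\delta$,
\[
\cE(f_{\hb})\le\inf_{\beta}\Big\{\cE(f_\beta)+4\lambda\|\beta_{J^c}\|_1+\frac{9\lambda^2|J|}{2\kappa_{\hS}(J,3)}\Big\}.
\]
\end{theorem*}

This inequality is sharp (its leading constant is one), allows mis-specification and has small explicit constants. However, \eqref{old} excludes both $N\le p$ and singular $\Sigma$. The same paper relaxes \eqref{old} only when $f^\star$ is linear and sparse. \citet{Deng} obtain minimax rates for semi-supervised parameter estimation under mis-specification. They assume that $\Sigma^{-1/2}X$ is sub-Gaussian, that $\|\Sigma^{-1}\|$ is bounded and that the best linear predictor is sparse. For the supervised lasso, Theorem 9.3 of \citet{Kol} needs no condition on the sample size, but has leading constant $2$ and an additional term involving $\|\beta\|_1^2\log(n)/n$. \citet{BMN} prove a model-free oracle inequality at the slow rate, with extra logarithms in the penalty.

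Our analysis of \eqref{lasso} needs a lower bound on $\|u\|_{\hS}$ over an $\ell_1$-ball. Bounds of this type, with several logarithmic factors, are classical in compressed sensing \citep{RZ,HR}. Recently, \citet{BIKa,BIKb} removed one logarithm for bounded orthonormal systems. Their method, entropic descent, uses a single relative entropy to pay for the approximations at all scales. Lemma~\ref{lem:descent} is a version of their argument, and we claim no novelty for that idea. Proposition~\ref{prop:iso} applies it to an arbitrary bounded design, and adds a leverage-score step that caps $L$ at $\log(2+p)$.

The example behind Theorem~\ref{th:low} uses characters and subspaces of $\mathbb F_2^d$, as does the lower bound of \citet{BLLMR} for Walsh matrices. Here an additional mechanism is needed to force the lasso to select the bad direction. \citet{VZ} showed that least squares over a Euclidean ball can also be suboptimal under bounded design.

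Theorem~\ref{th:stab} builds on two known tools. One is the stability of strongly convex regularization for smooth losses \citep{SST}. The other is the passage from leave-one-out bounds to deviation bounds by suffix averaging and a reverse martingale \citep{ACSZ}. To reach a sharp oracle inequality, we apply them only to the large values of the prediction error, after a self-normalization.

\section{Risk bounds for the semi-supervised lasso}\label{sec:lasso}

\begin{theorem}\label{th:up}
There is an absolute constant $C$ such that the following holds. Assume (A1) and (A2), let $N\ge n\ge1$ and $\delta\in(0,1)$, and suppose that
\begin{equation}\label{lam1}
\lambda\ge C\Big(\lambda_0+B_XB_Y\sqrt{\frac{DL+t}{N}}\Big).
\end{equation}
Then, with probability at least $1-\delta$, every solution of \eqref{lasso} satisfies $\cE(f_{\hb})\le\cO(\lambda)$.
\end{theorem}

The bound is deterministic and holds for all $J$ at once. A tuning parameter of the order used by \citet{BDGP} satisfies \eqref{lam1} as soon as $N\ge nL$. Their regime is also covered, up to constants. If $N\ge32B_X^2p\|\Sigma^{-1}\|t$, the matrix Chernoff bound used in their proof gives $\hS\succeq\frac34\Sigma$ with probability $1-\delta/2$. It can then replace Proposition~\ref{prop:iso} in our proof, and the term $DL$ can be deleted from \eqref{lam1}. In general that term is necessary, even for a noiseless linear model.

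\begin{theorem}\label{th:low}
There are absolute constants $c_0,C_0$ such that the following holds. Let $B_X\ge2$, $n\wedge p\ge C_0$, $N\ge n\vee C_0B_X^2\log p$ and $0<\lambda\le B_Y/20$. There is a distribution satisfying (A1), (A2) and $Y=X^\top\beta^\star$ for some $\beta^\star$, under which, with probability at least $1/2$, every solution of \eqref{lasso} satisfies
\[
\cE(f_{\hb})\ge c_0\,\frac{B_X^2B_Y^4\log p}{N\lambda^2}\,\log\Big(p\wedge\frac{N}{B_X^2\log p}\Big).
\]
\end{theorem}

Take for instance $N=n=p$, $B_X=2$, and $\lambda$ equal to any fixed multiple of $B_Y\sqrt{\log(p)/n}$. The usual lasso then has excess risk at least of order $B_Y^2\log n$, whereas the zero predictor has excess risk at most $B_Y^2$. So \eqref{old} cannot simply be dropped, even if the constants of the oracle inequality are enlarged.

\section{Risk bounds for a stabilized lasso}\label{sec:stab}

The lasso fails by making very large errors on a small set that the sample has missed. A strongly convex penalty prevents this, and it can be taken small enough to leave the benchmark unchanged. Set
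\[
\e=\frac1{100},\qquad q=1+\frac1{\log(3p)},\qquad n_1=\lceil n/2\rceil,\qquad \hm=\frac1{n_1}\sum_{i\le n_1}Y_iX_i.
\]
Denote the other $K=N-n_1$ feature vectors by $V_1,\dots,V_K$. For $S\subseteq[K]$, let $\hb_S$ be the unique minimizer over $\{\|\beta\|_1\le B_Y^2/\lambda\}$ of
\begin{equation}\label{GS}
G_S(\beta)=\frac1K\sum_{i\in S}\big\{(V_i^\top\beta)^2-2\hm^\top\beta\big\}+2\lambda\|\beta\|_1+\frac{\e\lambda^2}{B_Y^2}\|\beta\|_q^2 .
\end{equation}
With $m_0=\lceil(1-\e)K\rceil$ and $T=K-m_0$, the stabilized lasso is
\[
\tb=\frac1T\sum_{m=m_0}^{K-1}\hb_{[m]}.
\]
It is an average of fewer than $N$ solutions of convex programs, and it uses no knowledge of $\Sigma$ or of the sparsity.

\begin{theorem}\label{th:stab}
There is an absolute constant $C$ such that the following holds. Assume (A1) and (A2), let $N\ge n\ge1$ and $\delta\in(0,1)$, and suppose that
\begin{equation}\label{lam2}
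C\Big(\lambda_0+B_XB_Y\sqrt{\frac tN}\Big)\le\lambda\le B_Y .
\end{equation}
Then $\cE(f_{\tb})\le\cO(\lambda)$ with probability at least $1-\delta$.
\end{theorem}

For $N=n$, the lower limit in \eqref{lam2} has the order of the tuning of \citet{BDGP}. Their inequality therefore holds for $\tb$, with $\kappa_\Sigma$, without condition \eqref{old} and without unlabeled data. The restriction $\lambda\le B_Y$ is harmless, since $\cE(f_0)\le\cO(\lambda)$ for larger $\lambda$ (see after Lemma~\ref{lem:det}). We also obtain a bound in expectation. Unlike Theorem 8 of \citet{BDGP}, it does not deteriorate as $N\to\infty$.

\begin{cor}\label{cor:exp}
Assume (A1) and (A2). If $n\ge2$ and \eqref{lam2} holds with $\delta=n^{-2}$, then $\E[\cE(f_{\tb})]\le\cO(\lambda)+4B_Y^2/n$.
\end{cor}

The term involving $N$ in \eqref{lam2} cannot be improved by any linear predictor, even one that sees all $N$ labels.

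\begin{theorem}\label{th:all}
Let $B_X\ge2$, $p\ge20$ and $0<\lambda\le\frac{B_Y}{1600}\big(1\wedge B_X\sqrt{\log(p)/N}\big)$. For every estimator $\check\beta$ based on $(X_i,Y_i)_{i\le N}$, there is a distribution satisfying (A1) and (A2) for which $\cO(\lambda)\le B_Y^2/200$, while $\cE(f_{\check\beta})\ge B_Y^2/100$ with probability at least $1/2$.
\end{theorem}

\section{Conclusion}\label{sec:con}

We have determined, up to absolute constants, how large the overall sample must be for the known-covariance oracle inequality to hold uniformly over bounded distributions. The order is $B_X^2n$ for the best linear predictor, and is larger by the factor $\log(p\wedge n/\log p)$ for the lasso.

The results have some limits. The constants in our conditions on $\lambda$ are not optimized, and they are much larger than those of \citet{BDGP}. The lower bounds are worst-case statements, so particular designs may need fewer features. Finally, we have kept the benchmark \eqref{oracle}, which leads to the rate $s\log(p)/n$. We have not tried to replace $\log p$ by $\log(ep/s)$, as \citet{BLT} do under other assumptions.

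\section{Proofs}\label{sec:proofs}

Dividing $Y$, $\beta$ and $\lambda$ by $B_Y$, we may assume that $B_Y=1$. We write $B=B_X$; by (A1), $B\ge1$. Notation introduced in a subsection is local to it.

We begin with three lemmas common to the two upper bounds. The first one contains the key observation: the oracle has $\ell_1$-norm at most $1/\lambda$, whatever $\Sigma$ is.

\begin{lemma}\label{lem:or}
The infimum in \eqref{oracle} is attained at a deterministic pair $(J,\bb)$. With $\bar g=\Sigma\bb-\mu$, we have
\[
\|\bb\|_\Sigma\le1,\qquad\|\bb\|_1\le1/\lambda,\qquad\|\bar g\|_\infty\le2\lambda .
\]
\end{lemma}

\begin{proof}
Consider a set $J$ for which $s=|J|/\kappa_\Sigma(J,3)$ is finite. By definition of $\kappa_\Sigma$,
\begin{equation}\label{comp}
3\|v_J\|_1-\|v_{J^c}\|_1\le3\sqrt s\,\|v\|_\Sigma\qquad\text{for all }v\in\R^p .
\end{equation}
Also, $\cE(f_\beta)=\|\beta\|_\Sigma^2-2\mu^\top\beta+\cE(f_0)$ and $\mu^\top\beta\le\|\beta\|_\Sigma$. Hence the function minimized in \eqref{oracle} is coercive in $\beta$, and a minimizing pair exists.

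The optimality condition in $\beta$ gives $\|2\bar g\|_\infty\le4\lambda$. Differentiating along the ray through $\bb$ gives $\|\bb\|_\Sigma^2\le\mu^\top\bb\le\|\bb\|_\Sigma$. Since $\cO(\lambda)\le1$, we have $\|\bb_{J^c}\|_1\le1/(4\lambda)$ and $s\le2/(9\lambda^2)$. By \eqref{comp},
\[
\|\bb\|_1\le\tfrac43\|\bb_{J^c}\|_1+\sqrt s\le\frac{1+\sqrt2}{3\lambda}\le\frac1\lambda.\qedhere
\]
\end{proof}

We fix this pair, keep the notation $s$, and define
\[
\Gamma(u)=2\bar g^\top u+2\lambda(\|\bb+u\|_1-\|\bb\|_1)-\lambda\|u\|_1 .
\]
The next lemma extends the usual deterministic step \citep[Lemma 2]{BDGP} to averages.

\begin{lemma}\label{lem:det}
Let $u_1,\dots,u_T\in\R^p$ and $\rho=\frac1T\sum_m\|u_m\|_\Sigma$. If $\frac32\rho^2+\frac1T\sum_m\Gamma(u_m)\le0$, then $\beta=\bb+\frac1T\sum_mu_m$ satisfies $\cE(f_\beta)\le\cO(\lambda)$.
\end{lemma}

\begin{proof}
The triangle inequality gives $\|\bb\|_1-\|\bb+u\|_1\le2\|\bb_{J^c}\|_1+\|u_J\|_1-\|u_{J^c}\|_1$. With \eqref{comp}, this yields $2\bar g^\top u\le\Gamma(u)+4\lambda\|\bb_{J^c}\|_1+3\lambda\sqrt s\|u\|_\Sigma$. Therefore
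\[
\cE(f_\beta)-\cE(f_{\bb})\le\rho^2+\frac2T\sum_m\bar g^\top u_m\le4\lambda\|\bb_{J^c}\|_1+3\lambda\sqrt s\rho-\frac{\rho^2}2\le4\lambda\|\bb_{J^c}\|_1+\frac92\lambda^2s.\qedhere
\]
\end{proof}

If $\lambda\ge1$, the lemma applies with $T=1$ and $u_1=-\bb$, because $\|\mu\|_\infty\le1$. This gives $\cE(f_0)\le\cO(\lambda)$.

\begin{lemma}\label{lem:noise}
Suppose that $\lambda\ge C(\lambda_0+B\sqrt{t/N})$ with $C$ large enough. For fixed $k\ge n/2$ and $k'\ge N/3$, each of the three quantities
\[
\Big\|\frac1k\sum_{i\le k}Y_iX_i-\mu\Big\|_\infty,\quad
\Big\|\frac1k\sum_{i\le k}f^\star(X_i)X_i-\mu\Big\|_\infty,\quad
\max_{m\le k'}\Big\|\frac1{k'}\sum_{i\le m}(X_iX_i^\top-\Sigma)\bb\Big\|_\infty
\]
exceeds $\lambda/16$ with probability at most $\delta/8$.
\end{lemma}

\begin{proof}
Apply (F1) to each coordinate with $y=t+\log8\le4t$, and take a union bound. In the first two cases, the centered summands have variance at most $1$ and are bounded by $2B$. In the third, by Lemma~\ref{lem:or}, they have variance at most $B^2$ and are bounded by $2B^2/\lambda$. The resulting bounds, $C'\lambda_0$ and $C'(B\sqrt{t/N}+B^2t/(N\lambda))$, are at most $\lambda/16$ when $C$ is large.
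\end{proof}

\subsection{Proof of Theorem~\ref{th:up}}

\begin{lemma}\label{lem:descent}
Let $x_1,\dots,x_k\in[-1,1]^p$ and $y>0$. With probability at least $1-e^{-y}$,
\[
\sup_{\|u\|_1\le1}\sum_{i=1}^k\Big(\sigma_i-\frac1{14}\Big)(u^\top x_i)^2\le C\Big(D\log\Big(2+\frac kD\Big)+y\Big).
\]
\end{lemma}

\begin{proof}
We first encode each $u$ by entropic descent, following \citet{BIKa}. Put $\tilde x_i=(x_i,-x_i)$. There is a probability vector $w$ on $[2p]$ such that $g(i):=u^\top x_i=w^\top\tilde x_i$ for all $i$. For $\theta\in\R^{2p}$, let $w_\theta$ be the probability vector proportional to $(e^{\theta_j})_j$.

Start from $\theta=0$ and run stages $l=1,2,\dots$ without resetting $\theta$. During stage $l$, as long as some pair $(i,\varsigma)\in[k]\times\{\pm1\}$ satisfies $\varsigma(w-w_\theta)^\top\tilde x_i>2^{-l}$, add $2^{-l}\varsigma\tilde x_i$ to $\theta$. By Hoeffding's lemma, such a step changes the relative entropy $\mathrm{KL}(w\|w_\theta)$ by
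\[
-2^{-l}\varsigma w^\top\tilde x_i+\log\sum_jw_{\theta,j}\,e^{2^{-l}\varsigma\tilde x_{ij}}\le-4^{-l}+\tfrac124^{-l}.
\]
This entropy is nonnegative and initially at most $D$, so each stage ends. Let $\nu_l\in\{0,1,\dots\}^{2k}$ record how many times each pair is used in stage $l$, and let $|\nu_l|$ be the sum of its entries. Then
\begin{equation}\label{budget}
\sum_{l\ge1}4^{-l}|\nu_l|\le2D .
\end{equation}
Let $g_l(i)$ be the value of $w_\theta^\top\tilde x_i$ at the end of stage $l$, and let $g_0=0$. Then $|g_l-g|\le2^{-l}$ for all $l\ge0$, and $g_l$ is a function of $(\nu_1,\dots,\nu_l)$.

Set $h_l(i)=g_l(i)^2$ if $l$ is the first index such that $|g_l(i)|>100\cdot2^{-l}$, and $h_l(i)=0$ otherwise. This vector is also a function of $(\nu_1,\dots,\nu_l)$. If $h_l(i)>0$, then $|g_{l-1}(i)|\le200\cdot2^{-l}$, so $h_l(i)\le b_l:=203^2\,4^{-l}$. Moreover, in that case $|g(i)^2-h_l(i)|\le0.0201\,h_l(i)$. Every $i$ with $g(i)\ne0$ has such a first index, and hence
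\begin{equation}\label{split}
\sum_i\Big(\sigma_i-\frac1{14}\Big)g(i)^2\le\sum_{l\ge1}\sum_i\Big(\sigma_i-\frac1{28}\Big)h_l(i).
\end{equation}

We now take a union bound over the codes. For a fixed $h\in[0,b]^k$,
\[
\E\exp\Big(\frac1{14b}\sum_i\big(\sigma_i-\tfrac1{28}\big)h(i)\Big)\le\exp\Big(\sum_i\frac{h(i)^2-b\,h(i)}{392\,b^2}\Big)\le1 .
\]
Let $\varrho=D/(2D+k)$, and consider the probability distribution $\pi(\nu)=(1-\varrho)^{2k}\varrho^{|\nu|}$ on $\{0,1,\dots\}^{2k}$. With $\Lambda=\log(2+k/D)$, it satisfies $-\log\pi(\nu)\le\Lambda|\nu|+2D$. Allot the failure probability $e^{-y}2^{-l}\prod_{j\le l}\pi(\nu_j)$ to the code $(\nu_1,\dots,\nu_l)$. By Markov's inequality, with probability at least $1-e^{-y}$, for all $l$ and all codes arising from some $u$,
\[
\sum_i\Big(\sigma_i-\frac1{28}\Big)h_l(i)\le14\,b_l\Big(y+l+2lD+\Lambda\sum_{j\le l}|\nu_j|\Big).
\]
By \eqref{budget}, $\sum_l4^{-l}\sum_{j\le l}|\nu_j|\le\frac83D$. Summing over $l$ and using \eqref{split} proves the lemma.
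\end{proof}

\begin{proposition}\label{prop:iso}
Let $\|X\|_\infty\le B$ almost surely and let $y>0$. With probability at least $1-3e^{-y}$,
\[
\|u\|_{\hS}^2\ge\frac34\|u\|_\Sigma^2-CB^2\,\frac{DL+y}N\,\|u\|_1^2\qquad\text{for all }u\in\R^p .
\]
\end{proposition}

\begin{proof}
By homogeneity, take $B=1$ and $\|u\|_1\le1$. For fixed $x_1,\dots,x_N\in[-1,1]^p$, consider the offset process \citep[in the sense of][]{LRS}
\[
R=\sup_{\|u\|_1\le1}\sum_{i\le N}\Big(\sigma_i-\frac17\Big)(u^\top x_i)^2 .
\]
Let $H=\sum_ix_ix_i^\top$ and $z_i=(H^+)^{1/2}x_i$, where $H^+$ is the pseudoinverse. The matrix $\sum_iz_iz_i^\top$ is an orthogonal projector. Put $\gamma=1/(392(D+y))$ and $I=\{i:\|z_i\|_2^2\le\gamma\}$. Then $\|\sum_{i\in I}(z_iz_i^\top)^2\|\le\gamma$. By (F2), with probability at least $1-e^{-y}$ we have $\sum_{i\in I}\sigma_iz_iz_i^\top\preceq\frac1{14}\mathrm{Id}$, and consequently
\[
\sum_{i\in I}\sigma_i(u^\top x_i)^2\le\frac1{14}\sum_{i\le N}(u^\top x_i)^2\qquad\text{for all }u .
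\]
On this event, $R$ is at most the supremum of Lemma~\ref{lem:descent} for the points indexed by $I^c$. Their number $k$ is at most $N\wedge(p/\gamma)$. Using $D\log(1+y/D)\le y$, we get $D\log(2+k/D)\le C'DL+y$. Hence $\mathbf P(R>C''(DL+y))\le2e^{-y}$ for every $y>0$. Integration gives $\E e^{R/(2C'')}\le3e^{DL/2}$.

Now let $Z=N\sup_{\|u\|_1\le1}(\frac34\|u\|_\Sigma^2-\|u\|_{\hS}^2)$. Write $a_i=(u^\top X_i)^2$, and let $a_i'$ be the same quantity for an independent sample. We have $\frac34a_i'-a_i=\frac78(a_i'-a_i)-\frac18(a_i'+a_i)$. We apply Jensen's inequality, exchange $X_i$ and $X_i'$ according to the sign $\sigma_i$, and use the Cauchy--Schwarz inequality. For $\theta>0$, this gives
\[
\E e^{\theta Z}\le\E\exp\Big(\frac{7\theta}8\sup_u\Big\{\sum_i(\sigma_i-\tfrac17)a_i'+\sum_i(-\sigma_i-\tfrac17)a_i\Big\}\Big)\le\E e^{7\theta R/4},
\]
where $R$ is evaluated at $x_i=X_i$. Take $\theta=2/(7C'')$ and apply Markov's inequality.
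\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:up}]
We work on the event where the three bounds of Lemma~\ref{lem:noise} hold, with $k=n$, $k=N$ and $k'=N$ respectively, and where Proposition~\ref{prop:iso} holds with $y=\log(6/\delta)\le3t$. Its probability is at least $1-\delta$.

Let $G$ be the objective in \eqref{lasso} and $\mu_n=\frac1n\sum_{i\le n}Y_iX_i$. Since $\|\mu_n-\frac1N\sum_{i\le N}f^\star(X_i)X_i\|_\infty\le\lambda/8$ and $|f^\star|\le1$,
\[
0\ge G(\hb)\ge\frac1N\sum_{i\le N}\big\{(X_i^\top\hb)^2-2f^\star(X_i)X_i^\top\hb\big\}+\lambda\|\hb\|_1\ge-1+\lambda\|\hb\|_1 .
\]
Thus $u=\hb-\bb$ satisfies $\|u\|_1\le2/\lambda$. Proposition~\ref{prop:iso} and \eqref{lam1} then give
\begin{equation}\label{absorb}
2\|u\|_{\hS}^2\ge\tfrac32\|u\|_\Sigma^2-\tfrac12\lambda\|u\|_1 .
\end{equation}
The function $G-\|\cdot\|_{\hS}^2$ is convex, so $G(\bb)\ge G(\hb)+\|u\|_{\hS}^2$. Expanding this inequality,
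\[
2\|u\|_{\hS}^2+2u^\top(\hS\bb-\mu_n)+2\lambda(\|\hb\|_1-\|\bb\|_1)\le0 .
\]
As $\|\hS\bb-\mu_n-\bar g\|_\infty\le\lambda/8$, we get $2\|u\|_{\hS}^2+\Gamma(u)\le-\frac34\lambda\|u\|_1$. By \eqref{absorb}, $\frac32\|u\|_\Sigma^2+\Gamma(u)\le0$, and Lemma~\ref{lem:det} with $T=1$ applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th:low}}

The distribution has many rare states, a few of which are missed by the sample. A small tilt of the features rewards the lasso for being large on the rare states, and it can collect this reward at no cost only on the missed ones.

\paragraph{The distribution.}
Let $d=\lfloor\log_2p\rfloor-1$. We construct $2^{d+1}$ features, and take the remaining ones to be copies of the first. Merging the coefficients of copies leaves $f_\beta$ unchanged and does not increase $\|\beta\|_1$, so the copies can be ignored. Put
\[
k=\lfloor d/3\rfloor,\qquad H=p^{1/4}\wedge\frac N{B^2\log p},\qquad M=\lceil k\sqrt H\rceil\le\sqrt H\log p,
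\]
and define $\pi$ by $M(1-\pi)^N=k$. Both $k$ and $H$ are large when $C_0$ is large, and then
\begin{equation}\label{pi}
\frac{\log H}{4N}\le\pi\le\frac{\log(2\sqrt H)}N,\qquad B^2M\pi\le\frac{\log(2\sqrt H)}{\sqrt H}\le\frac14 .
\end{equation}
A latent state equals $*$ with probability $1/2$, equals each $\omega\in[M]$ with probability $\pi$, and equals $0$ with the remaining probability, which is at least $1/4$.

Let $v_1,\dots,v_M$ be nonzero vectors of $\mathbb F_2^d$, to be chosen below. For $y\in\mathbb F_2^d$, put $\chi_y(\omega)=(-1)^{\langle y,v_\omega\rangle}$. Let $a=8\lambda$ and $\theta=1/(MN)$. The features are indexed by $(y,\varsigma)\in\mathbb F_2^d\times\{\pm1\}$. We set $X=\sigma Z$ and $Y=\sigma\mathbf 1\{\text{state}=*\}$, where $\sigma$ is an independent uniform sign and
\[
Z^{y,\varsigma}=
\begin{cases}
a\big(1+\theta\sum_{\omega\in[M]}\chi_y(\omega)\big)&\text{in state }*,\\
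B\chi_y(\omega)&\text{in state }\omega\in[M],\\
\varsigma b_y&\text{in state }0 .
\end{cases}
\]
The value in state $*$ lies in $[0,1]$. By \eqref{pi}, we can therefore choose $b_y\in[0,2]$ so that each feature has variance one. Then (A1) and (A2) hold. Since $\sum_y\chi_y(\omega)=0$, the vector $\beta^\star$ with all entries equal to $1/(a2^{d+1})$ satisfies $X^\top\beta^\star=Y$.

\paragraph{The event.}
Let $A\subseteq[M]$ be the set of states missed by the $N$ observations. Let $q_n$ and $q_N$ be the frequencies of $*$ among the first $n$ and among all $N$ observations. Consider the event on which:
\begin{enumerate}
\item[(a)] $k/2\le|A|\le3k/2$;
\item[(b)] $q_n\ge1/4$;
\item[(c)] no $v_\omega$ with $\omega\notin A$ lies in the span of $\{v_{\omega'}:\omega'\in A\}$.
\end{enumerate}
The variable $|A|$ has mean $k$ and is a sum of negatively correlated indicators, so its variance is at most $k$. Hence (a) fails with probability at most $4/k$. By Hoeffding's inequality, (b) fails with probability at most $e^{-n/8}$. If the $v_\omega$ are drawn independently and uniformly from the nonzero vectors, then, given (a), condition (c) fails with probability at most $M2^{-d/2}\le2p^{-3/8}\log p$. For large $C_0$ we can thus fix the $v_\omega$ so that the event has probability at least $1/2$. We work on this event.

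\paragraph{The solutions.}
For a vector $\beta$, put
\[
h(\omega)=\sum_{y,\varsigma}\beta_{y,\varsigma}\chi_y(\omega),\qquad z=a\Big(\sum_{y,\varsigma}\beta_{y,\varsigma}+\theta\sum_{\omega\in[M]}h(\omega)\Big).
\]
The objective $G$ of \eqref{lasso} satisfies
\begin{equation}\label{Glow}
G(\beta)\ge q_Nz^2-2q_nz+\frac{B^2}N\sum_{\omega\notin A}h(\omega)^2+2\lambda\|\beta\|_1 .
\end{equation}
For $r>0$, let $\beta^{(r)}$ spread the mass $r$ uniformly over the pairs $(y,\varsigma)$ such that $y$ is orthogonal to all $v_\omega$ with $\omega\in A$. By (c), this vector has $h=r\mathbf 1_A$ and $z=ar(1+\theta|A|)$. It predicts $0$ in state $0$. Hence
\begin{equation}\label{Gr}
G(\beta^{(r)})=q_Nz^2-2q_nz+2\lambda r\le z^2-z/4 .
\end{equation}
Choosing $r$ so that $z=1/8$ shows that $\min G\le-1/64$.

From now on, $z$ and $h$ refer to a solution $\hb$. By \eqref{Glow}, $-2q_nz\le-1/64$, so $z\ge1/128$. Define $r$ by $ar(1+\theta|A|)=z$; then $r\ge1/(1536\lambda)$. Since $G(\hb)\le G(\beta^{(r)})$, \eqref{Glow} and \eqref{Gr} give
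\[
r-\|\hb\|_1\ge\frac{B^2}{2\lambda N}\sum_{\omega\notin A}h(\omega)^2 .
\]
The definitions of $z$ and $r$ give $r(1+\theta|A|)\le\|\hb\|_1+\theta\sum_{\omega\in[M]}h(\omega)$. Combining the two inequalities and minimizing over each $h(\omega)$ with $\omega\notin A$,
\[
\sum_{\omega\in A}h(\omega)\ge r|A|+\sum_{\omega\notin A}\Big(\frac{B^2h(\omega)^2}{2\lambda N\theta}-h(\omega)\Big)\ge r|A|-\frac{M\lambda N\theta}{2B^2}\ge r|A|-\frac\lambda8\ge\frac{r|A|}2 .
\]
The last step uses $\lambda\le1/20$. By the Cauchy--Schwarz inequality and (a),
\[
\cE(f_{\hb})\ge\pi B^2\sum_{\omega\in A}h(\omega)^2\ge\pi B^2r^2k/8 .
\]
The theorem follows from \eqref{pi}, $k\ge c\log p$ and $\log H\ge\frac14\log(p\wedge\frac N{B^2\log p})$.\qed

\subsection{Proofs of Theorem~\ref{th:stab} and Corollary~\ref{cor:exp}}

Put
\[
u_S=\hb_S-\bb,\qquad Q_S(v)=\frac1K\sum_{i\in S}(V_i^\top v)^2,\qquad w_S=Q_S(u_S)+\e\lambda\|u_S\|_1 .
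\]
A subscript $m$ stands for $[m]$. By Lemma~\ref{lem:or}, $\bb$ is feasible in \eqref{GS} and $\|u_S\|_1\le2/\lambda$. If $w_S=0$ then $u_S=0$, and we use the convention $0/0=0$.

By (F5) and $\|v\|_q\ge\|v\|_1/e$, every feasible $\beta$ satisfies
\begin{equation}\label{sc}
G_S(\beta)-G_S(\hb_S)\ge Q_S(\beta-\hb_S)+\gamma\|\beta-\hb_S\|_1^2,\qquad\gamma=\frac{\e\lambda^2}{e^2\log(3p)} .
\end{equation}
For $C$ large enough, \eqref{lam2} implies
\begin{equation}\label{small}
K\ge\frac N3,\qquad T\ge\frac{\e K}2\ge\frac1\e,\qquad\frac{4B^2}{K\gamma}\le\e,\qquad\frac{8B^2t}{K\lambda^2}\le\e^4 .
\end{equation}
We split the squared error at the level $M(x)=|x^\top\bb|+1$:
\[
(x^\top u)^2=\phi_u(x)+\psi_u(x),\qquad\phi_u(x)=(x^\top u)^2\wedge M(x)^2 .
\]
The part $\phi_u$ is controlled uniformly in $u$, and the part $\psi_u$ by stability.

\begin{lemma}\label{lem:clip}
With probability at least $1-\delta/4$, for all $u$ with $\|u\|_1\le2/\lambda$,
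\[
(1-\e)P\phi_u\le\frac1{m_0}\sum_{i\le m_0}\phi_u(V_i)+\e^2\lambda\|u\|_1 .
\]
\end{lemma}

\begin{proof}
Fix $r,y,\tau>0$ and consider the class
\[
\{\theta\phi_u:\ \theta\in[0,1],\ \|u\|_1\le r,\ \theta P\phi_u\le\tau\}.
\]
Its elements take values in $[0,B^2r^2]$ and have variance at most $B^2r^2\tau$. The map $z\mapsto z^2\wedge M^2$ is $2M$-Lipschitz, and $PM^2\le4$. By (F4), the Rademacher complexity of the class on $m_0$ points is therefore at most $4rB\sqrt{2D/m_0}$. Take
\[
\tau=C'\big(rB\sqrt{D/m_0}+B^2r^2y/m_0\big)
\]
with $C'$ large. By (F3), with probability at least $1-e^{-y}$, the expectation of each element exceeds its empirical mean by at most $\e\tau$. Choosing $\theta=1\wedge(\tau/P\phi_u)$, we obtain
\[
(1-\e)P\phi_u\le\frac1{m_0}\sum_{i\le m_0}\phi_u(V_i)+\e\tau\qquad\text{whenever }\|u\|_1\le r .
\]
Apply this with $r_j=2^{1-j}/\lambda$ and $y_j=j+\log(8/\delta)$, for $j\ge0$. The failure probabilities sum to at most $\delta/4$. Since $r_jy_j\le C''t/\lambda$, condition \eqref{lam2} gives $\tau\le\e\lambda r_j/2$. To conclude, choose $j$ with $r_j/2<\|u\|_1\le r_j$.
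\end{proof}

\begin{lemma}\label{lem:loo}
For every $S\subseteq[K]$ and $i\in S$, with $S'=S\setminus\{i\}$,
\[
\frac{\psi_{u_{S'}}(V_i)}{w_{S'}}\le(1+2\e)\,\frac{\psi_{u_S}(V_i)+3\e(V_i^\top u_S)^2}{w_S}.
\]
\end{lemma}

\begin{proof}
Write $x=V_i$, $a=|x^\top u_{S'}|$ and $v=u_S-u_{S'}$. We may assume that $a>M(x)$, since otherwise the left side is zero.

The function $\ell(\beta)=(x^\top\beta)^2-2\hm^\top\beta$ is convex, and $G_S=G_{S'}+\ell/K$. Since $\|\hm\|_\infty\le B$,
\[
\|\nabla\ell(\hb_{S'})\|_\infty\le2B(|x^\top\hb_{S'}|+1)\le2B(a+M(x))\le4Ba .
\]
By \eqref{sc} and $G_{S'}(\hb_{S'})\le G_{S'}(\hb_S)$,
\[
Q_S(v)+\gamma\|v\|_1^2\le\frac{\ell(\hb_{S'})-\ell(\hb_S)}K\le\frac{4Ba}K\|v\|_1 .
\]
With \eqref{small}, this gives $B\|v\|_1\le\e a$ and $Q_S(v)\le4\e a^2/K$.

It follows that $|x^\top u_S|\ge(1-\e)a>0$. In particular $w_S>0$, and
\[
\psi_{u_{S'}}(x)=a^2-M(x)^2\le(1+3\e)(x^\top u_S)^2-M(x)^2\le\psi_{u_S}(x)+3\e(x^\top u_S)^2 .
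\]

It remains to compare the denominators. From $a\le B\|u_{S'}\|_1\le2B/\lambda$ and \eqref{small}, we get $\|v\|_1\le\e\|u_{S'}\|_1$ and $a^2/K\le\e^2w_{S'}$. Hence
\[
Q_S(u_S)\le(1+\e)\Big(Q_{S'}(u_{S'})+\frac{a^2}K\Big)+(1+\e^{-1})Q_S(v)\le(1+\e)Q_{S'}(u_{S'})+\e w_{S'} .
\]
Together with $\|u_S\|_1\le(1+\e)\|u_{S'}\|_1$, this yields $w_S\le(1+2\e)w_{S'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
The vector $\hm$ is independent of the $V_i$, and we condition on it in the martingale arguments. Define
\[
\alpha_m=\frac1{Kw_m}\sum_{i\le m}\psi_{u_m}(V_i)\in[0,1],\qquad W_m=\frac{\psi_{u_{m-1}}(V_m)}{w_{m-1}} .
\]
For $m_0<m\le K$, we have $0\le W_m\le B^2\|u_{m-1}\|_1/(\e\lambda)\le b:=2B^2/(\e\lambda^2)$. We compute the conditional mean of $W_m$ in two filtrations.

In the forward direction, $\E[W_m|V_1,\dots,V_{m-1}]=P\psi_{u_{m-1}}/w_{m-1}$.

In the backward direction, let $\mathcal G_m$ be generated by the multiset $\{V_1,\dots,V_m\}$ and by $V_{m+1},\dots,V_K$. These $\sigma$-fields increase as $m$ decreases. Since $\hb_S$ is symmetric in $(V_i)_{i\in S}$, the variable $W_m$ is $\mathcal G_{m-1}$-measurable. By exchangeability, Lemma~\ref{lem:loo} and $m\ge(1-\e)K$,
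\[
\E[W_m|\mathcal G_m]=\frac1m\sum_{i\le m}\frac{\psi_{u_{[m]\setminus\{i\}}}(V_i)}{w_{[m]\setminus\{i\}}}\le\frac{1+2\e}{1-\e}(\alpha_m+3\e)\le\alpha_m+7\e .
\]

Apply (F6) in each direction with $y=\log(4/\delta)\le2t$. By \eqref{small}, $by/\e\le\e T$ and $1\le\e T$. So, with probability at least $1-\delta/2$,
\begin{equation}\label{psi}
(1-\e)\sum_{m=m_0}^{K-1}\frac{P\psi_{u_m}}{w_m}\le(1+\e)\sum_{m=m_0+1}^K(\alpha_m+7\e)+2\e T\le\sum_{m=m_0}^{K-1}\alpha_m+12\e T .
\end{equation}
Next, $\frac1K\sum_{i\le m}\phi_{u_m}(V_i)\le(1-\alpha_m)w_m$. On the event of Lemma~\ref{lem:clip}, for $m\ge m_0$, we thus have
\begin{equation}\label{phi}
(1-\e)\frac{P\phi_{u_m}}{w_m}\le\frac K{m_0}(1-\alpha_m)+\e\le1-\alpha_m+3\e .
\end{equation}

From here on, sums run over $m_0\le m<K$. When \eqref{psi} and \eqref{phi} are added, the $\alpha_m$ cancel, and we get
\[
\frac1T\sum_m\frac{\|u_m\|_\Sigma^2}{w_m}\le\frac{1+15\e}{1-\e}\le\frac43 .
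\]
By the Cauchy--Schwarz inequality, $\rho=\frac1T\sum_m\|u_m\|_\Sigma$ satisfies
\begin{equation}\label{rho}
\frac32\rho^2\le\frac2T\sum_mw_m .
\end{equation}

Finally, apply the first bound of Lemma~\ref{lem:noise} to $\hm$, and the third one to $V_1,\dots,V_K$. Recall that $\|\bar g\|_\infty\le2\lambda$. With probability at least $1-\delta/4$, all the vectors $g_m=\frac1K\sum_{i\le m}(V_iV_i^\top\bb-\hm)$ with $m\ge m_0$ then satisfy $\|g_m-\bar g\|_\infty\le(\frac18+2\e)\lambda$. The last term of \eqref{GS} is $2\e\lambda$-Lipschitz for the $\ell_1$-norm on the feasible set. Hence \eqref{sc} with $\beta=\bb$ gives
\[
2Q_m(u_m)+2g_m^\top u_m+2\lambda(\|\hb_m\|_1-\|\bb\|_1)\le2\e\lambda\|u_m\|_1 .
\]
It follows that $2w_m+\Gamma(u_m)\le(8\e-\frac34)\lambda\|u_m\|_1\le0$. By \eqref{rho}, the hypothesis of Lemma~\ref{lem:det} is satisfied. The failure probabilities add up to at most $\delta$.
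\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
We always have $\|\tb\|_\Sigma\le\|\tb\|_1\le1/\lambda$, and \eqref{lam2} gives $1/n\le\lambda^2\le1$. So $\cE(f_{\tb})\le2+2/\lambda^2\le4n$. The exceptional event of Theorem~\ref{th:stab} therefore contributes at most $4/n$ to the expectation.
\end{proof}

\subsection{Proof of Theorem~\ref{th:all}}

Use $k=\lfloor p/2\rfloor$ pairs of features, indexed by $(j,\pm)$. If $p$ is odd, the last feature is a copy of the first, and we merge their coefficients. Put $a=800\lambda\le1/2$ and $\pi=a^2/B^2\le1/16$. The assumption on $\lambda$ gives $N\pi\le\frac12\log p$.

For $j^\star\in[k]$, define $P_{j^\star}$ by $X=\sigma Z$ and $Y=\sigma\mathbf 1\{\text{state}=*\}$, with an independent uniform sign $\sigma$ and three states.
\begin{itemize}
\item In state $*$, of probability $1/2$, all coordinates of $Z$ equal $a$.
\item In the rare state, of probability $\pi$, $Z^{j,\pm}=B(\xi_j\pm(1-\xi_j)\sigma_j)$. Here $\xi_{j^\star}=0$, and the other $\xi_j$ are Bernoulli$(1/2)$, independent of each other and of the signs.
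\item In the remaining state, $Z^{j,\pm}=\pm b$, where $b\in[0,2]$ is chosen to make the variances equal to one.
\end{itemize}
Assumptions (A1) and (A2) hold. The vector $\beta^\star$ with entries $1/(2a)$ at $(j^\star,\pm)$ and zero elsewhere satisfies $X^\top\beta^\star=Y$. Taking $J=\emptyset$ gives $\cO(\lambda)\le4\lambda/a=1/200$.

For any $\beta$, put $g_j=a(\beta_{j,+}+\beta_{j,-})$. We keep the contributions of the first two states to the risk, and apply Jensen's inequality to the signs $\sigma_j$. This gives
\[
\cE(f_\beta)\ge\frac12\Big(\sum_jg_j-1\Big)^2+\frac14\Big(\sum_{j\ne j^\star}g_j\Big)^2+\frac14\sum_{j\ne j^\star}g_j^2 .
\]
If $\cE(f_\beta)<1/100$, then $g_{j^\star}>0.6$ and $g_j<0.2$ for all $j\ne j^\star$. So on the event $\cE(f_{\check\beta})<1/100$, the index $\check\jmath$ maximizing $g_j$ for $\beta=\check\beta$ equals $j^\star$.

Let $P_0$ be the model in which all the $\xi_j$ are Bernoulli$(1/2)$, and let $\nu$ be the number of observations in the rare state. The likelihood ratio of all the latent variables under $P_j$ with respect to $P_0$ is at most $2^\nu$. Hence
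\[
\frac1k\sum_{j\le k}P_j(\check\jmath=j)\le\frac{\E_0[2^\nu]}k=\frac{(1+\pi)^N}k\le\frac{\sqrt p}k\le\frac12 .
\]
Some $j^\star$ therefore has $P_{j^\star}(\check\jmath=j^\star)\le1/2$.\qed

\subsection{Proof of the theorem stated in the introduction}

Take $\delta=1/4$. We choose $C_1$ large, then $C_2$ large enough that $\lambda\le1/1600$, and then $c$ small. Write $N=xB^2n$ and $y=n/\log p$. Since $y\ge C_2B^2$, we have $\lambda_0\le C'y^{-1/2}$. Part (ii) now follows from Theorems~\ref{th:stab} and~\ref{th:all}.

For part (i), suppose first that $x\ge L_0$. Then $L\le\log(2+p\wedge xy^2)\le C'(L_0+\log x)\le2C'x$, so \eqref{lam1} holds.

Conversely, since $xy\ge C_2$, Theorem~\ref{th:low} applies and gives the lower bound $c_0C_1^{-2}F$, where $F=x^{-1}\log(p\wedge xy)$. If $x\ge1$, then $F\ge L_0/x$. If $x<1$, then $F\ge1/x$; also $F\ge L_0$, because $z\mapsto\log(p\wedge z)/z$ decreases on $[e,\infty)$. Thus $F\ge\sqrt{L_0/x}$ in this case. In both cases, $x\le cL_0$ makes the lower bound larger than $1\ge\cO(\lambda)$.\qed

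\appendix
\section{Standard inequalities}

Throughout, $y>0$.
\begin{description}
\item[(F1)] \citep{Fre} If the $Z_i$ are independent and centered, with $|Z_i|\le b$ and variance at most $v$, then $\max_{m\le k}|\sum_{i\le m}Z_i|\le\sqrt{2kvy}+\frac23by$ with probability at least $1-2e^{-y}$.

\item[(F2)] \citep[Theorem 4.1]{Tro} If the $A_i$ are symmetric $p\times p$ matrices with $\|\sum_iA_i^2\|\le v$, then $\mathbf P(\lambda_{\max}(\sum_i\sigma_iA_i)\ge y)\le pe^{-y^2/(2v)}$.

\item[(F3)] \citep[Theorem 2.1]{BBM} Let $\mathcal F$ be a class of $[0,b]$-valued functions with variance at most $v$, and let $\mathfrak R=\E\sup_{f\in\mathcal F}\frac1m\sum_{i\le m}\sigma_if(X_i)$ be its Rademacher complexity. With probability at least $1-e^{-y}$,
\[
\sup_{f\in\mathcal F}\Big(Pf-\frac1m\sum_{i\le m}f(X_i)\Big)\le4\mathfrak R+\sqrt{\frac{2vy}m}+\frac{4by}{3m}.
\]

\item[(F4)] \citep[Lemma 5]{MZ} If $\varphi_i$ is $M_i$-Lipschitz and $U\subset\R^m$ is bounded, then $\E\sup_{z\in U}\sum_i\sigma_i\varphi_i(z_i)\le\E\sup_{z\in U}\sum_i\sigma_iM_iz_i$. We combine this with the maximal inequality $\E\|\sum_i\sigma_ia_i\|_\infty\le(2D\sum_i\|a_i\|_\infty^2)^{1/2}$ for $a_i\in\R^p$.

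\item[(F5)] \citep{BCL} For $1<q\le2$ and $\theta\in[0,1]$,
\[
\|(1-\theta)u+\theta v\|_q^2\le(1-\theta)\|u\|_q^2+\theta\|v\|_q^2-(q-1)\theta(1-\theta)\|u-v\|_q^2 .
\]

\item[(F6)] Let $(W_m)$ be a finite adapted sequence in $[0,b]$, let $\bar W_m$ be the conditional mean of $W_m$ given the past, and let $\e\in(0,1)$. Each of the inequalities
\[
\sum_mW_m\le(1+\e)\sum_m\bar W_m+\frac{by}\e,\qquad(1-\e)\sum_m\bar W_m\le\sum_mW_m+\frac{by}\e
\]
holds with probability at least $1-e^{-y}$. Indeed, $e^z\le1+z+z^2$ on $[-1,1]$, so the conditional mean of $e^{\pm\e W_m/b}$ is at most $e^{(\pm\e+\e^2)\bar W_m/b}$. Apply Markov's inequality to the resulting supermartingales.
\end{description}

\end{document}
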